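# Second-order splitting schemes with correction terms for many-body Schrödinger equations with Coulomb singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Strang-type product formula of order two for the $N$-body Schrödinger equation with Coulomb interactions. The best rate proved for the standard formulas on general states is $1/4$. We smooth each interaction at the scale $\sqrt h$, add one correction term whose weight is fixed by the known cusp of the solution, and grade the steps at both ends of the time interval. For all states of energy at most $E$, where $E$ exceeds a threshold of order $N^4$, the $L^2$ error after $L$ steps is at most $C(1+ET)^3L^{-2}$, with $C$ independent of $N$. No symmetry or vanishing at collisions is assumed. The same scheme has order $2/3$ for arbitrary $H^2$ data.

## 1 Introduction

Our goal is a second-order product formula for quantum particles with Coulomb interactions. Such systems are the basic model of atomic and molecular dynamics, and their simulation is a main proposed use of quantum computers. Splitting methods, also called Trotter formulas, alternate the free flow with multiplication by a phase. They are explicit and unitary, and for smooth potentials the Strang formula has order two [14].

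The Coulomb potential lies outside this theory, because solutions have cusps at collisions [15]. Burgarth et al. [6] obtained the rate $1/4$ for the ground state of hydrogen and gave numerical evidence that higher-order formulas do no better; see also [3]. For $N$ particles, Fang, Wu and Soffer [11] proved the bound $CN^{4.5}Th^{1/4}\|\psi_0\|_{H^2}$ for the Lie formula. Fang and Wu [10] proved the same bound for the Strang formula and showed that the one-step error of both has exact order $5/4$. Among other integrators, filtered exponential methods reach order one, or nearly one, for one particle in a Coulomb field [1, 2].

Better splitting rates are known for special data [10]. Spatially antisymmetric states in $H^{2+\delta}$, $0\le\delta<1/2$, give order $(1+\delta)/2$. One- and two-body states in $H^5$ without angular momenta below four give order two. These conditions force the wave function to vanish at collisions, so they exclude the ground states of hydrogen and helium. To our knowledge it has remained open, even for hydrogen, whether a product formula can keep order two in the presence of a cusp.

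The main result of this paper answers the question affirmatively, for any number of particles and fixed nuclei. Like the Strang formula, the new scheme uses one free flow and one multiplication by a phase per step. The phases are explicit and do not depend on the initial state.

The guiding idea comes from fractional differential equations. Following Lubich [17], Cao, Zeng, Zhang and Karniadakis [8] keep an inexpensive time-stepping scheme and restore its order by correction terms. The weights of these terms make the scheme exact on the known singular part of the solution. There the singularity lies at the initial time. Here it lies on the collision sets, and one weight suffices for all of them.

Several other ingredients have precedents. Mollified forces [13] and step-dependent potentials [18] are classical in splitting methods, and corrected splittings for boundary-induced order reduction appear in [4]. Replacing a singular interaction by a cutoff and a contact term is standard in effective field theory [16]. We also use the tangent transformation of [12], a modified Hamiltonian in the spirit of [9], adiabatic iteration [5], and processing [7]. What is new is the weight that compensates the cutoff and the time step together, and the proof of second-order convergence for the many-body problem.

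Section 2 derives the schemes and states the convergence theorems. Section 3 treats stability and consistency. Section 4 covers general data and starting corrections, and Section 5 gives examples. All proofs are in Section 6, and Section 7 concludes.

## 2 Second-order corrected splitting schemes

We study the following equation in $L^2(\mathbb R^{3N})$:
$$
i\partial_t\psi=H\psi,\quad \psi(0)=\psi_0,\qquad H=K+V,\quad K=-\Delta,\quad V=\sum_a c_a v(y_a),\quad v(y)=\frac1{|y|}. \tag{2.1}
$$
The $c_a$ are real. Each $y_a$ is either $(x_j-x_k)/\sqrt2$ with $j<k$, or $x_j-X_l$ with $X_l$ a fixed nucleus, and none is repeated. Let $d$ be the least distance between two nuclei, with $d=\infty$ if there is at most one. Put
$$
\Lambda=\sum_a|c_a|>0,\qquad E_0=C_0\Lambda^2+d^{-2},
$$
where $C_0$ is a large constant fixed in Section 3. Let $\mathcal H_E$ be the spectral subspace of $H$ for $(-\infty,E]$.

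Write $G=(K+1)^{-1}$ and $\|f\|_{H^s}=\|(K+1)^{s/2}f\|$. Complete $y_a$ to Cartesian coordinates $(y_a,z_a)$ and set
$$
[F]_a=\operatorname*{ess\,sup}_{y\in\mathbb R^3}\|F(y,\cdot)\|_{L^2(z_a)}.
$$
Constants $C$ depend only on the fixed functions $\chi$ and $m$ introduced below. In particular, they do not depend on $N$.

The singular part of the solution is described by the following lemma.

**Lemma 2.1.** *For $u\in H^2$ and $\eta\in\mathbb R^3$,*
$$
v(y_a-\eta)u=4\pi G\big(\delta(y_a-\eta)u\big)+r,\qquad \|r\|_{H^1}\le C\|u\|_{H^2},\qquad [r]_a\le C([u]_a+[\nabla u]_a).
$$

Thus, if $(H+1)u\in H^1$, then $u$ is the sum of an $H^3$ function and the cusps $-4\pi c_aG^2(\delta(y_a)u)$. The leading non-smooth part of each cusp is $\frac12c_a|y_a|u(0,z_a)$.

To see how a splitting step treats a cusp, take a step size $h$ and a bounded real potential $W$. Define the multiplication operators
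$$
B=\tfrac h2W,\qquad Q=e^{-i\arctan B},\qquad \Sigma=(1+B^2)^{1/2}.
$$
Then
$$
Q\Sigma=1-iB,\qquad Q^{-1}\Sigma=1+iB,\qquad e^{-ihK}=\frac{1-i\tan(hK/2)}{1+i\tan(hK/2)}. \tag{2.2}
$$
Hence a fixed point $\Sigma Y$ of $Qe^{-ihK}Q$ formally solves
$$
\Big(\tfrac2h\tan\tfrac{hK}2+W\Big)Y=0. \tag{2.3}
$$
Two defects are visible. The kinetic symbol has spurious zeros at $hK=2\pi,4\pi,\dots$, and it distorts the cusp at frequencies of order $h^{-1/2}$.

**(1) Smoothing.** We avoid the spurious zeros by a frequency cutoff. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/10]$ and $0$ on $[1/5,\infty)$. Define $\varphi$ on $\mathbb R^3$ by $\int e^{-iq\cdot y}\varphi(y)\,dy=\chi(|q|)$. Put $\epsilon=\sqrt h$ and $\varphi_\epsilon=\epsilon^{-3}\varphi(\cdot/\epsilon)$. We replace $v$ by $v*\varphi_\epsilon$.

**(2) The correction term.** The following formal computation only motivates the weight. Take one particle, $V=cv$ and zero energy, and expand in $c$ about the constant solution. The cusp has Fourier transform $-4\pi c|q|^{-4}$ and contributes $-8c^2\int_0^\infty q^{-4}dq$ to $\int Vu\,dy$. For (2.3) with the smoothed potential, the integrand acquires the factor $\chi(\epsilon q)^2\frac{hq^2}2\cot\frac{hq^2}2$. Both integrals diverge at $q=0$, but their difference is the finite number $\kappa c^2\epsilon^3$, where
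$$
\kappa=8\int_0^\infty\Big(1-\chi(q)^2\,\frac{q^2}2\cot\frac{q^2}2\Big)\frac{dq}{q^4}>0. \tag{2.4}
$$
We restore exactness on the cusp by subtracting a bump of this mass:
$$
W=W_h=\sum_a c_aw_a(y_a),\qquad w_a=v*\varphi_\epsilon-\kappa c_a\epsilon^3\varphi_\epsilon. \tag{2.5}
$$

Let $h_\nu>0$ be a step-size function of the real variable $\nu\in[0,L]$. Let $Q_n$ be the operator $Q$ formed with $h=h_n$ and $W=W_{h_n}$. The corrected splitting scheme is
$$
U_0=\psi_0,\qquad U_{n+1}=Q_{n+1}\,e^{-ih_{n+1/2}K}\,Q_n\,U_n,\qquad 0\le n<L. \tag{2.6}
$$
With uniform steps $h_\nu\equiv h$ we call it **CS-U**. We call it **CS-G** with the graded steps
$$
h_\nu=\frac{T(\nu+2)^2(L+2-\nu)^2}{\int_0^L(s+2)^2(L+2-s)^2\,ds}. \tag{2.7}
$$

**Remark 2.2.** Adjacent factors $Q_n$ merge, so (2.6) consists of $L$ free flows and $L+1$ multiplications by phases. The potential (2.5) is built from rescalings of the two fixed radial functions $v*\varphi$ and $\varphi$. The scheme does not involve $E$ or $\psi_0$.

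We now state the convergence results, which are proved in Section 6.

**Theorem 2.3 (Convergence of CS-G).** *Let $E\ge E_0$ and $\psi_0\in\mathcal H_E$. For all $T>0$ and $L\ge1$,*
$$
\|U_L-e^{-iTH}\psi_0\|\le C\,\frac{ET+(ET)^3}{L^2}\,\|\psi_0\|.
$$

**Theorem 2.4 (Convergence of CS-U).** *Let $E\ge E_0$, $Eh\le1$ and $t=nh$. For unit vectors $\psi_0,\phi\in\mathcal H_E$,*
$$
\|U_n-e^{-itH}\psi_0\|\le C\big((Eh)^{5/4}+Et\,(Eh)^2\big), \tag{2.8}
$$
$$
\big|(\phi,\,U_n-e^{-itH}\psi_0)_{L^2}\big|\le C(1+Et)(Eh)^2. \tag{2.9}
$$

Thus transition amplitudes, which are the input of phase estimation, are of second order even without grading.

## 3 Stability and consistency of the schemes

Every factor in (2.6) is unitary, so both schemes are unconditionally stable.

The dilation $x\mapsto\sqrt E\,x$, $t\mapsto Et$ preserves the form of (2.1) and (2.6). It replaces $c_a,d,h$ by $c_a/\sqrt E,\ \sqrt E\,d,\ Eh$. In this section and in Section 6 we may therefore assume
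$$
E=1,\qquad \Lambda\le C_0^{-1/2},\qquad d\ge1.
$$
We also assume $h\le1$.

Fix a smooth $m:[0,\infty)\to[1/2,1]$ with $m(\theta)=\frac\theta2\cot\frac\theta2$ for $\theta\le2$ and $m(\theta)=1$ for $\theta\ge3$. Write $m(\theta)=1-\theta^2\sigma(\theta)$, so that $\sigma$ is smooth and supported in $[0,3]$. Motivated by (2.3), define
$$
\tilde K=\frac{K}{m(hK)},\qquad \tilde H=\tilde K+W,\qquad R=(H+1)^{-1},\qquad \tilde R=(\tilde H+1)^{-1}. \tag{3.1}
$$
We have $|w_a|\le C/(|y|+\epsilon)$; see (6.5). Hardy's inequality then gives $\|Vf\|+\|Wf\|\le C\Lambda\|\nabla f\|$. We fix $C_0$ so large that $H\ge-1/2$ and the Neumann series for $R$ and $\tilde R$ converge with ratio at most $1/2$. Using duality as well, we obtain
$$
\begin{gathered}
\|R\|_{L^2\to H^2}+\|\tilde R\|_{L^2\to H^2}+\|R\|_{H^{-2}\to L^2}+\|\tilde R\|_{H^{-2}\to L^2}\le C,\\
\|\tilde K\|_{H^2\to L^2}+\|\tilde K\|_{L^2\to H^{-2}}+\|W\|_{H^2\to L^2}+\epsilon\|W\|\le C.
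\end{gathered}\tag{3.2}
$$

**Theorem 3.1 (Consistency).** *For every $j\ge0$,*
$$
\|(h\partial_h)^j(\tilde R-R)\|_{H^2\to H^{-2}}\le C_jh^2,\qquad \|(h\partial_h)^j(\tilde R-R)\|_{H^2\to L^2}\le C_jh^{5/4}.
$$
*The bounds (3.2) also hold with $(h\partial_h)^j$ applied to each operator.*

The first estimate says that $\tilde H$ is second-order accurate at low energy. The second measures the distortion of the cusp. On the mesh (2.7) this distortion builds up slowly and then disappears again, which is why CS-G has order two in norm.

## 4 Extensions

CS-G also converges for data of unbounded energy.

**Theorem 4.1 (General data).** *Let $E\ge E_0$, $s>0$ and $s\ne3$. For $\psi_0$ in the domain of $(H+E)^s$, CS-G satisfies*
$$
\|U_L-e^{-iTH}\psi_0\|\le C_s\Big(\frac{(1+ET)^3}{L^2}\Big)^{\min\{s/3,\,1\}}\|(1+H/E)^s\psi_0\|.
$$
*In particular, the order is $2/3$ for $\psi_0\in H^2$, and it is $2$ for $s>3$.*

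With uniform steps, second order at every time level can be obtained by correcting the starting value and the output. Let
$$
\Pi=\Sigma(\tilde H+E)^{-1}(H+E).
$$
By (3.2), $\Pi$ and $\Pi^{-1}$ extend to uniformly bounded operators on $L^2$.

**Theorem 4.2 (Starting corrections).** *Under the assumptions of Theorem 2.4,*
$$
\big\|\Pi^{-1}(Qe^{-ihK}Q)^n\,\Pi\psi_0-e^{-itH}\psi_0\big\|\le C(1+Et)(Eh)^2.
$$

If $H$ is invariant under permutations of the particles, so are all these operators. The results therefore hold for bosons and fermions, with or without spin.

## 5 Examples

**Example 5.1 (Hydrogen).** Let $H=-\Delta-2/|x|$ and $\psi_0=\pi^{-1/2}e^{-|x|}$. This is the ground state for which [6] reports the rate $1/4$. It belongs to $\mathcal H_{E_0}$, so CS-G converges like $L^{-2}$.

The weight (2.4) is the only one for which Theorem 3.1 holds in this example. Use the scaling of Section 3, and put another weight $\kappa'$ in (2.5). The proof of Lemma 6.3 then gives
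$$
(\psi_0,(R-\tilde R)\psi_0)_{L^2}=(\kappa-\kappa')\,c^2\big((R\psi_0)(0)^2+o(1)\big)h^{3/2}+O(h^2),
$$
where $c$ is the scaled coupling and $(R\psi_0)(0)\ne0$. In particular, smoothing alone leaves a defect of exact order $3/2$.

**Example 5.2 (Many particles).** Suppose that the $c_a$ and $1/d$ are bounded and that there are $O(N)$ nuclei. Then $E_0=O(N^4)$. For $T\ge1$, the following numbers of steps suffice for an error $\mathrm{tol}\le1$.

| Scheme | Initial data | Number of steps |
|---|---|---|
| Lie or Strang [10, 11] | $\Vert\psi_0\Vert_{H^2}\le C$ | $O(N^{18}T^5\,\mathrm{tol}^{-4})$ |
| CS-G, Theorem 4.1 | $\Vert\psi_0\Vert_{H^2}\le C$ | $O(N^6T^{3/2}\,\mathrm{tol}^{-3/2})$ |
| CS-G, Theorem 2.3 | unit vectors of energy $O(N^4)$ | $O(N^6T^{3/2}\,\mathrm{tol}^{-1/2})$ |

The last row includes all states in the negative spectral subspace of $H$.

## 6 Proofs

### 6.1 Auxiliary estimates

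We use the bilinear pairing $\langle f,g\rangle=\int fg$, for which $H$ and $\tilde H$ are symmetric. We write $v_a=v(y_a)$, and we identify other functions of $y$ with functions of $y_a$ when the index is clear. The Sobolev inequalities in $\mathbb R^3$, for functions with values in a Hilbert space, give
$$
[F]_a\le C\|F\|_{H^2},\qquad \|F\|_{L^6(y_a;L^2(z_a))}\le C\|\nabla F\|. \tag{6.1}
$$

Each $y_a$ equals $\sum_j\gamma_{a,j}x_j$ plus a constant, for a unit vector $\gamma_a\in\mathbb R^N$. Call $a$ and $b$ *parallel*, written $a\parallel b$, if $\gamma_a=\gamma_b$. Then we take $z_a=z_b$, and $y_a-y_b$ is a constant vector, of length at least $1$ if $a\neq b$.

Otherwise call them *transversal*. In that case $|\gamma_a\cdot\gamma_b|\le2^{-1/2}$. With $K_a^\perp=-\Delta_{z_a}$, this implies
$$
K_a^\perp+K_b^\perp\ge(1-2^{-1/2})K, \tag{6.2}
$$
$$
\|v(y_b-\eta)F\|_{L^2(z_a)}\le2\sqrt2\,\|\nabla_{z_a}F\|_{L^2(z_a)}\quad\text{for fixed }y_a,\ \eta. \tag{6.3}
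$$
Indeed, for fixed $y_a$ we have $y_b=\alpha z'+\text{const}$, where $|\alpha|\ge2^{-1/2}$ and $z'$ consists of three Cartesian coordinates among the $z_a$. So (6.3) is Hardy's inequality in $z'$.

**Proof of Lemma 2.1.** Take $\eta=0$, apply the Fourier transform in $z_a$ with dual variable $p$, and put $\lambda=(1+|p|^2)^{1/2}$. Then $G$ and $G^2$ are convolutions in $y$ with
$$
\frac{e^{-\lambda|y|}}{4\pi|y|}\qquad\text{and}\qquad\frac{e^{-\lambda|y|}}{8\pi\lambda}. \tag{6.4}
$$
Thus $r=g/|y|$ with $g=u-e^{-\lambda|y|}u(0)$.

For fixed $p$, (6.4) and the Cauchy–Schwarz inequality give $|u(0)|\le C\lambda^{-1/2}\|(\lambda^2-\Delta_y)u\|$. Also $\|(\lambda^2-\Delta_y)e^{-\lambda|y|}\|=C\lambda^{1/2}$. Hence
$$
\|(\lambda^2-\Delta_y)g\|\le C\|(\lambda^2-\Delta_y)u\|.
$$
Since $g(0)=0$, the one-dimensional Hardy inequality along rays and then the three-dimensional one yield
$$
\|g/|y|^2\|\le2\|\nabla_yg/|y|\|\le4\|\Delta_yg\|.
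$$
Moreover $\lambda\|g/|y|\|\le2\lambda\|\nabla_yg\|$. Squaring and integrating in $p$ proves the $H^1$ bound. The last bound follows from
$$
r=\frac{u(y)-u(0)}{|y|}+\frac{1-e^{-\lambda|y|}}{|y|}\,u(0)
$$
and $1-e^{-\lambda|y|}\le\lambda|y|$. ∎

To obtain the derivative bounds in Theorem 3.1, we prove the next three lemmas for complex perturbations of the profiles. Let $\mathcal P$ be the Banach space of pairs $(\chi_1,\sigma_1)$ of complex $C^8$ functions on $[0,\infty)$ that vanish outside $[1/20,1]$ and $[0,4]$, respectively. For such a pair in a fixed small ball, replace $(\chi,\sigma)$ by $(\chi+\chi_1,\sigma+\sigma_1)$. Then put
$$
m=1-\theta^2\sigma,\qquad \kappa=8\int_0^\infty\big(1-\chi(q)^2m(q^2)\big)q^{-4}\,dq,
$$
and define $W$ and $\tilde H$ by (2.5) and (3.1). At the centre of the ball this agrees with (2.4). For a small ball, $\operatorname{Re}(1/m)\ge1/2$ and $|1/m|\le3$, so (3.2) persists when $C_0$ is large. All constants below are uniform on the ball.

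Let $\rho_\epsilon(y)=\epsilon^{-3}(1+|y|/\epsilon)^{-6}$. Define $\zeta$ by $\hat\zeta(q)=4\pi(1-\chi(|q|))|q|^{-4}$, and put $\zeta_\epsilon=\epsilon^{-3}\zeta(\cdot/\epsilon)$. Integration by parts in the Fourier integrals gives
$$
|\varphi_\epsilon|+h|\Delta\varphi_\epsilon|+|\zeta_\epsilon|\le C\rho_\epsilon.
$$
Put $\mu_a=\varphi_\epsilon+\kappa c_a\epsilon^3\Delta\varphi_\epsilon/(4\pi)$. Using Newton's theorem on radial charges for the last inequality, we have
$$
w_a=v*\mu_a,\qquad |\mu_a|\le C\rho_\epsilon,\qquad \rho_\epsilon*v\le\frac C{|y|+\epsilon}. \tag{6.5}
$$

**Lemma 6.1.** *Let $f_0$ be $\sigma$ or $1-m$. Then*
$$
\|(f_0(hK)F)(y,\cdot)\|_{L^2(z_a)}\le C\int\rho_\epsilon(y-y')\,\|F(y',\cdot)\|_{L^2(z_a)}\,dy'. \tag{6.6}
$$
*If $|\omega|\le Cv$ on $\mathbb R^3$ and $[F]_a+[\nabla F]_a\le C$, then for $f_0=\sigma$ or $m$,*
$$
\big[f_0(hK)(\omega F)-\big(f_0(-h\Delta)\omega\big)(y_a)\,F(0,z_a)\big]_a\le C. \tag{6.7}
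$$

**Proof.** Let $f_0$ be $\sigma$ or $1-m$. After the Fourier transform in $z_a$, the operator $f_0(hK)$ is convolution in $y$ with
$$
\Gamma(y,p)=(2\pi)^{-3}\int e^{iq\cdot y}f_0(h|q|^2+h|p|^2)\,dq.
$$
Integration by parts gives $|\Gamma(y,p)|\le C\rho_\epsilon(y)$ and $|\Gamma(y,p)-\Gamma(y,0)|\le C\epsilon|p|\rho_\epsilon(y)$. The first bound proves (6.6).

Since $[\omega(F-F(0,\cdot))]_a\le C$, we may replace $F$ by $F(0,\cdot)$ in (6.7). The remaining difference is at most $C\epsilon\|\rho_\epsilon*v\|_\infty\|\nabla_zF(0,\cdot)\|\le C$. The case $f_0=m$ follows from $m=1-(1-m)$. ∎

In the rest of Sections 6.1 and 6.2, let $\|f\|_{H^2},\|g\|_{H^2}\le1$, and put $u=Rf$ and $\tilde u=\tilde Rg$. The functions $f'=f-u$ and $g'=g-\tilde u$ are bounded in $H^2$, and
$$
Ku=f'-Vu,\qquad \tilde K\tilde u=g'-W\tilde u,\qquad K\tilde u=m(hK)(g'-W\tilde u). \tag{6.8}
$$
The next lemma is a form of Kato's Lipschitz bound [15] that is uniform in $N$ and $h$.

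**Lemma 6.2.** *For every $a$, $[\nabla u]_a+[\nabla\tilde u]_a\le C$.*

**Proof.** By (6.4), the kernel of $\nabla G$ in $y$ is bounded, uniformly in $p$, by $Ce^{-|y|/2}|y|^{-2}$. This function lies in $L^{6/5}(\mathbb R^3)$. Hence
$$
[\nabla GF]_a\le C\|F\|_{L^6(y_a;L^2(z_a))}\le C\|F\|_{H^1}. \tag{6.9}
$$
We claim that, for all $b$ and $\eta$,
$$
[\nabla G(v(y_b-\eta)F)]_a\le C\|F\|_{H^2}.
$$
For transversal $b$ this follows from (6.9), (6.3) and (6.1) applied to $\nabla F$. For parallel $b$ use Lemma 2.1. The remainder is covered by (6.9), and (6.4) gives $[\nabla G^2(\delta(y_b-\eta)F)]_a\le C[F]_a$.

Integrating in $\eta$ against $\mu_b$ proves the claim with $w_b$ in place of $v(y_b-\eta)$. Finally, (6.8) gives
$$
u=G(f-Vu),\qquad \tilde u=G\tilde u+m(hK)G(g'-W\tilde u),
$$
and $m(hK)$ is bounded for the norm $[\cdot]_a$ by (6.6). ∎

### 6.2 Cancellation of the cusp error

Let $u_a=u|_{y_a=0}$, $\tilde u_a=\tilde u|_{y_a=0}$ and $\Theta_a=\int\tilde u_au_a\,dz_a$. With $m=m(q^2)$ and $\chi=\chi(q)$ in the integrands, put
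$$
\kappa_1=8\int_0^\infty(1-m)\chi\,\frac{dq}{q^4},\qquad \kappa_2=8\int_0^\infty(1-\chi)(1+m\chi)\frac{dq}{q^4}.
$$
Expanding the products shows that $\kappa_1+\kappa_2=\kappa$.

**Lemma 6.3.** *We have*
$$
\langle\tilde u,(\tilde K-K)u\rangle=\kappa_1h^{3/2}\sum_ac_a^2\Theta_a+O(h^2), \tag{6.10}
$$
$$
\langle\tilde u,(W-V)u\rangle=(\kappa_2-\kappa)h^{3/2}\sum_ac_a^2\Theta_a+O(h^2). \tag{6.11}
$$

**Proof.** *The kinetic term.* Write $\sigma$ for $\sigma(hK)$. Since $\tilde K-K=h^2\tilde K\,K\sigma\,K$, the left side of (6.10) equals $h^2\langle\tilde K\tilde u,K\sigma Ku\rangle$. Insert (6.8). The terms containing $f'$ or $g'$ are $O(h^2)$, because the middle factor $K$ can be moved onto these functions. What remains is
$$
h^2\sum_{a,b}c_ac_bI_{ab},\qquad I_{ab}=\langle w_a\tilde u,\,K\sigma\,v_bu\rangle.
$$

Suppose that $a$ and $b$ are transversal. By (6.2), $K\sigma=(K_a^\perp+K_b^\perp)M$ for a uniformly bounded Fourier multiplier $M$. Therefore
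$$
I_{ab}=\langle K_a^\perp\tilde u,\,w_aMv_bu\rangle+\langle v_bMw_a\tilde u,\,K_b^\perp u\rangle.
$$
By (6.3) and Hardy's inequality,
$$
\|w_aMv_bu\|\le C\|\nabla_{z_b}Mv_bu\|=C\|Mv_b\nabla_{z_b}u\|\le C.
$$
The second term is estimated in the same way, so $I_{ab}=O(1)$.

Suppose that $a\parallel b$. Lemma 2.1, its integral against $\mu_a$, and Lemma 6.2 give
$$
v_bu=4\pi G(\delta(y_b)u)+r,\qquad w_a\tilde u=4\pi G(\mu_a\tilde u)+\tilde r,
$$
with $\|r\|_{H^1}+[r]_a+\|\tilde r\|_{H^1}\le C$. The contribution of $r$ to $I_{ab}$ is
$$
\langle\tilde r,K\sigma r\rangle+4\pi\langle\mu_a\tilde u,\sigma(1-G)r\rangle=O(1).
$$
Here the second term is bounded by $C\|\mu_a\|_{L^1}[\tilde u]_a([r]_a+\|r\|)$, using (6.1) and (6.6). Since $KG=1-G$ and $[Gw_a\tilde u]_a\le C$, we obtain
$$
I_{ab}=4\pi\int\big(\sigma(w_a\tilde u)\big)\big|_{y_b=0}\;u_b\,dz_b+O(1).
$$
If $b\ne a$, this is $O(1)$ by (6.5), (6.6) and $d\ge1$. If $b=a$, apply (6.7). The correction term in $w_a$ is a bounded function and contributes $O(1)$. Thus
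$$
I_{aa}=4\pi\big(\sigma(-h\Delta)(v*\varphi_\epsilon)\big)(0)\,\Theta_a+O(1)=\frac8\epsilon\int_0^\infty\sigma(q^2)\chi(q)\,dq\;\Theta_a+O(1).
$$
The coefficient of $\Theta_a$ is $\kappa_1/\epsilon$. Since $\Lambda\le1$, summation proves (6.10).

*The potential term.* By Lemma 6.2, $\int\tilde uu\,dz_a$ is a Lipschitz function of $y_a$. Hence $\langle\tilde u,\varphi_\epsilon(y_a)u\rangle=\Theta_a+O(\epsilon)$. The correction terms therefore contribute $-\kappa h^{3/2}\sum_ac_a^2\Theta_a+O(h^2)$.

Comparing Fourier transforms shows that $v*\varphi_\epsilon-v=h^2\Delta\zeta_\epsilon$. Integration by parts, which is valid for any two $H^2$ functions by density, gives
$$
J_a:=\langle\tilde u,(v*\varphi_\epsilon-v)(y_a)u\rangle=h^2\int\zeta_\epsilon(y_a)\big(2\nabla\tilde u\cdot\nabla u-\tilde u\,Ku-u\,K\tilde u\big)\,dx. \tag{6.12}
$$
The gradient term is $O(h^2)$ by Lemma 6.2. For the other two, define
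$$
\Omega(y_a)=1+\sum_{b\parallel a,\ b\ne a}|c_b|\,v(y_b).
$$
By (6.5), $\rho_\epsilon*\Omega\le C\Omega$ and $\int\rho_\epsilon\Omega\,dy\le C$. Write $F\approx F'$ if $\|(F-F')(y,\cdot)\|_{L^2(z_a)}\le C\Omega(y)$.

By (6.3) and Lemma 6.2, the transversal terms of $Vu$ and $W\tilde u$ are bounded in the norm $[\cdot]_a$. The parallel terms with $b\ne a$ are bounded by $C\Omega$. Hence (6.8) and Lemma 6.1 yield
$$
Ku\approx-c_a\,v(y_a)\,u_a,\qquad K\tilde u\approx-c_a\,\omega(y_a)\,\tilde u_a,\qquad \omega=m(-h\Delta)(v*\varphi_\epsilon),
$$
where $|\omega|\le Cv$. Insert these relations in (6.12), and use the Lipschitz bounds to replace the remaining factors $\tilde u$ and $u$ by their traces. By Parseval's identity,
$$
J_a=h^2c_a\Theta_a\int\zeta_\epsilon(v+\omega)\,dy+O(h^2)=\kappa_2h^{3/2}c_a\Theta_a+O(h^2).
$$
Multiplying by $c_a$ and summing proves (6.11). ∎

**Proof of Theorem 3.1.** We have $\langle g,(R-\tilde R)f\rangle=\langle\tilde u,(\tilde H-H)u\rangle$. Since $\kappa_1+\kappa_2=\kappa$, the terms of order $h^{3/2}$ in Lemma 6.3 cancel. This is the first estimate for $j=0$.

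For the second estimate it suffices, by (3.2), to show that $\|(\tilde H-H)u\|_{H^{-2}}\le Ch^{5/4}$. We have $(\tilde K-K)u=(1/m(hK)-1)Ku$ and, at the level of symbols,
$$
|G(1/m(hK)-1)|\le Ch^2K\,\mathbf 1_{hK\le4}.
$$
By (6.8) and Lemma 2.1, $Ku$ is the sum of $-4\pi\sum_bc_bG(\delta(y_b)u)$ and a function bounded in $H^1$. The latter contributes $O(h^{3/2})$. The former contributes $O(h^{5/4})$, since $\|\mathbf 1_{hK\le4}\,\delta(y_b)u\|\le Ch^{-3/4}[u]_b$.

Next use (6.12) with an arbitrary $\phi\in H^2$ in place of $\tilde u$. The result is at most
$$
h^2\|\zeta_\epsilon\|_{L^2(\mathbb R^3)}\big(2[\nabla u]_a\|\nabla\phi\|+[\phi]_a\|Ku\|+[u]_a\|K\phi\|\big)\le Ch^{5/4}\|\phi\|_{H^2}.
$$
The correction terms contribute at most $Ch^{3/2}\|\phi\|_{H^2}$. This proves the second estimate for $j=0$.

Now fix $h$. The operators $\tilde K$, $W$ and $\tilde R$ depend holomorphically on $(\chi_1,\sigma_1)$ in the ball of $\mathcal P$. The two estimates and (3.2) hold uniformly there. By Cauchy's inequalities, all Fréchet derivatives at the centre satisfy the same bounds.

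Replacing $h$ by $he^s$ is the same as keeping $h$ and using the profiles $\chi(e^{s/2}q)$ and $e^{2s}\sigma(e^s\theta)$. This includes the correction term, because the weight of these profiles is $e^{3s/2}\kappa$. For small $s$, their differences from $(\chi,\sigma)$ form a smooth curve in $\mathcal P$ that does not depend on $h$. The chain rule at $s=0$ gives the bounds for all $j$. ∎

### 6.3 Convergence

We return to the real profiles and treat both meshes together. Write $h=h_\nu$ and $\partial=d/d\nu$, and assume $h\le1$ on $[0,L]$. For CS-U put $\beta=h$. For CS-G put
$$
\ell=2+\min\{\nu,L-\nu\},\qquad \beta=h+1/\ell,\qquad\text{and note that}\quad h\asymp T\ell^2L^{-3}.
$$
In both cases $h\le\beta\le2$ and $|\partial^j\log h|\le C_j\beta^j$ for $j\ge1$. Both $h$ and $\beta$ change by a bounded factor on each unit interval, and $h_{n+1/2}\le\frac{25}{16}h_n$.

Let $\psi_0\in\mathcal H_1$ be a unit vector, and set $\psi_\nu=\exp(-iH\int_0^\nu h_s\,ds)\psi_0$.

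**Lemma 6.4.** *There are functions $\Phi_n$ such that*
$$
\|\Phi_{n+1}-Q_{n+1}e^{-ih_{n+1/2}K}Q_n\Phi_n\|\le Ch_n\beta_n^2, \tag{6.13}
$$
*and, with all quantities evaluated at $\nu=n$,*
$$
\|\Phi-\psi\|\le C(h^{5/4}+h\beta),\qquad \|\Phi-\psi\|_{H^{-2}}+\|\Phi-\Pi\psi\|\le Ch\beta. \tag{6.14}
$$

**Proof.** Write $F=O_X(\alpha)$ if $\|\partial^jF\|_X\le C_j\alpha\beta^j$ for every $j\ge0$. We omit $X$ when it is $L^2$ or the space of bounded operators on $L^2$. This notation respects products, and a derivative gains a factor $\beta$. By the chain rule, all bounds of Theorem 3.1 hold in this sense.

Put $A=\frac h2\tilde K$. Then $A$ and $B$ are $O_{H^2\to L^2}(h)$, and $B=O(\epsilon)$. Since $\partial\psi=-ihH\psi$ and $\psi$ has spectrum in $[-1/2,1]$, we have
$$
\psi=O_{H^2}(1),\qquad (H+1)\psi=O_{H^2}(1),\qquad \partial\psi=O(h).
$$

*Step 1: construction.* Let $D=1+ih^{-1}\partial$. This operator maps $O_X(\alpha)$ to $O_X(\alpha\beta/h)$, and $D\psi=(H+1)\psi$. Define
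$$
e_1=\tilde RD\psi-\psi=(\tilde R-R)(H+1)\psi,\qquad e_2=\tilde RDe_1,\qquad Y=\psi+e_1+e_2.
$$
Theorem 3.1 gives
$$
e_1=O_{H^{-2}}(h^2),\qquad e_1=O(h^{5/4}),\qquad e_1=O_{H^2}(1).
$$
The first two bounds imply $e_2=O(h\beta)$ and $e_2=O_{H^2}(1)$, respectively. Hence
$$
Y=O_{H^2}(1),\qquad \partial Y=O(h),\qquad BY=O(h). \tag{6.15}
$$
By construction $(\tilde H+1)Y=D(\psi+e_1)=DY-De_2$. Multiplying by $ih$ gives
$$
\partial Y+2i(A+B)Y=-ihDe_2=O(h\beta^2). \tag{6.16}
$$
Next let $Z=-\frac i2\tilde R\tilde K\,\partial(BY)$. Since $\tilde R\tilde K=O(1)$,
$$
Z=O(h\beta),\qquad 2i(A+B)Z+ihZ=A\,\partial(BY). \tag{6.17}
$$

We set $\Phi=\Sigma(Y+Z)$. Then
$$
\Phi-\Pi\psi=\Sigma(e_2+Z),\qquad \Phi-\psi=(\Sigma-1)Y+e_1+e_2+\Sigma Z.
$$
Since $0\le\Sigma-1\le B^2/2$, we have $\|(\Sigma-1)Y\|\le Ch^{3/2}$ and
$$
|\langle\phi,(\Sigma-1)Y\rangle|\le\tfrac12\|B\phi\|\,\|BY\|\le Ch^2\|\phi\|_{H^2}.
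$$
These bounds prove (6.14).

*Step 2: high frequencies.* Fix a smooth function $p_0$ that equals $0$ on $(-\infty,0.01]$ and $1$ on $[0.02,\infty)$. Put
$$
P_j=p_0\big(\sqrt{hK}-(j-1)/4\big),\qquad 1\le j\le5.
$$
Then $P_j=O(1)$ and $P_jA^{-1}=O(1)$.

Multiplication by $B$ shifts frequencies by at most $0.2/\epsilon$. The supports of $P_j$ and $1-P_{j-1}$ are at least $0.24/\epsilon$ apart. Therefore $P_j$ annihilates $(1-P_{j-1})F$, $B(1-P_{j-1})F$ and their derivatives in $\nu$. From (6.16) we get, for $j\ge2$,
$$
P_jY=P_jA^{-1}\big(\tfrac i2\partial(P_{j-1}Y)-BP_{j-1}Y\big)+O(h\beta^2).
$$
We have $P_1Y=P_1A^{-1}AY=O(h)$. Each use of the recursion gains a factor $\beta+\epsilon\le C\beta^{1/2}$. Hence $P_jY=O(h\beta^{(j-1)/2})$ for $j\le5$.

Similarly, (6.17) gives
$$
P_jZ=-P_jA^{-1}(B+\tfrac h2)P_{j-1}Z-\tfrac i2P_j\,\partial(BP_{j-1}Y).
$$
For $j=4,5$ the last term is $O(h\beta^2)$. Starting from $P_3Z=O(h\beta)$, we obtain $P_4Z=O(h\beta^{3/2})$ and $P_5Z=O(h\beta^2)$. Since $P_5B=P_5BP_4$,
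$$
P_5(1-iB)(Y+Z)=O(h\beta^2). \tag{6.18}
$$

*Step 3: one time step.* Put $F=Y+Z$. By (2.2), the left side of (6.13) equals
$$
\|(1+iB_{n+1})F_{n+1}-e^{-ih_{n+1/2}K}(1-iB_n)F_n\|.
$$
From now on, quantities without a subscript are evaluated at $n+1/2$. Where $hK\le2$ we have $e^{-ihK}=(1-iA)(1+iA)^{-1}$. Where $hK>2$ we have $h_nK>32/25$, so the multiplier $P_5$ at $\nu=n$ equals $1$. By (6.18), replacing $e^{-ihK}$ by $(1-iA)(1+iA)^{-1}$ costs at most $Ch\beta^2$.

It remains to bound $(1+iA)^{-1}\mathcal E(F)$, where
$$
\begin{aligned}
\mathcal E(F)&=(1+iA)(1+iB_{n+1})F_{n+1}-(1-iA)(1-iB_n)F_n\\
&=\mathsf dF+2iA\,\mathsf aF+2i\,\mathsf a(BF)-A\,\mathsf d(BF).
\end{aligned}
$$
Here $\mathsf dF=F_{n+1}-F_n$ and $\mathsf aF=(F_{n+1}+F_n)/2$.

Write $\simeq$ for equality up to terms $r_1+Ar_2$ with $\|r_1\|+\|r_2\|\le Ch\beta^2$. Such terms have norm at most $Ch\beta^2$ after $(1+iA)^{-1}$ is applied. Taylor expansion about $n+1/2$ and (6.15) give
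$$
\mathsf dY\simeq\partial Y,\qquad A\,\mathsf aY\simeq AY,\qquad \mathsf a(BY)\simeq BY,\qquad A\,\mathsf d(BY)\simeq A\,\partial(BY).
$$
In the second relation we used $\|A\|_{H^2\to L^2}\le Ch$. By (6.16), $\mathcal E(Y)\simeq-A\,\partial(BY)$.

Since $Z$ and $BZ$ are $O(h\beta)$, the same expansion gives $\mathcal E(Z)\simeq2i(A+B)Z$. By (6.17) and $h\le\beta$, it follows that $\mathcal E(Z)\simeq A\,\partial(BY)$. Thus $\mathcal E(Y+Z)\simeq0$, which proves (6.13). ∎

**Proof of Theorem 2.3.** Scale to $E=1$ and take $\|\psi_0\|=1$. If $\max h>1$, then $T\ge L/C$, and the claim follows from the trivial bound $2$. Otherwise, unitarity and Lemma 6.4 give
$$
\|U_L-\psi_L\|\le\|\psi_0-\Phi_0\|+C\sum_{n<L}h_n\beta_n^2+\|\Phi_L-\psi_L\|.
$$
The two end terms are at most $Ch_0=Ch_L\le CTL^{-3}$. Moreover,
$$
\sum_{n<L}h_n\beta_n^2\le2\sum_{n<L}\big(h_n^3+h_n\ell_n^{-2}\big)\le C(T^3+T)L^{-2}.
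$$
Since $\psi_L=e^{-iTH}\psi_0$, undoing the scaling proves the theorem. ∎

**Proof of Theorems 2.4 and 4.2.** Scale to $E=1$ and put $S=Qe^{-ihK}Q$. Now $\beta=h$, so (6.13) gives $\|S^n\Phi_0-\Phi_n\|\le Cth^2$. Combining this with the first bound of (6.14) proves (2.8). Combining it with $\|\Phi-\Pi\psi\|\le Ch^2$ and $\|\Pi^{-1}\|\le C$ proves Theorem 4.2.

For (2.9), write
$$
S^n\psi_0-\psi_n=(S^n\Phi_0-\Phi_n)+(\Phi_n-\psi_n)+S^n(\psi_0-\Phi_0).
$$
Since $\|\phi\|_{H^2}\le C$, the first two terms contribute at most $C(1+t)h^2$.

Complex conjugation commutes with $H$ and turns $S$ into $S^{-1}$. So (2.8) gives $\|S^{-n}\phi-e^{itH}\phi\|\le C(h^{5/4}+th^2)$. The third term therefore contributes at most
$$
\|e^{itH}\phi\|_{H^2}\|\psi_0-\Phi_0\|_{H^{-2}}+C(h^{5/4}+th^2)h^{5/4}\le C(1+t)h^2.\qquad∎
$$

**Proof of Theorem 4.1.** Split $\psi_0=\sum_{k\ge0}\psi^{(k)}$ according to the spectral intervals $(-\infty,E]$ and $(2^{k-1}E,2^kE]$, $k\ge1$. Since $H\ge-E/2$,
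$$
\|\psi^{(k)}\|\le C_s2^{-ks}\|(1+H/E)^s\psi_0\|.
$$
Put $\tau=(1+ET)^3L^{-2}$. The scheme is linear and does not depend on the energy bound. By Theorem 2.3 and unitarity, the error for $\psi^{(k)}$ is at most $C\min\{1,8^k\tau\}\|\psi^{(k)}\|$. For $s\neq3$,
$$
\sum_{k\ge0}2^{-ks}\min\{1,8^k\tau\}\le C_s\tau^{\min\{s/3,1\}},
$$
and the theorem follows. ∎

## 7 Conclusion

One correction term per interaction, with a weight fixed by exactness on the cusp, gives a Strang-type splitting of order two for Coulomb systems of any size. With graded steps the method is a unitary product formula that has order two in norm at the final time. With uniform steps it has order two for transition amplitudes, and also in norm once the starting value and the output are corrected.

The results concern time discretization in the continuum, and we have not carried out numerical experiments. The cutoff was chosen to shorten the proofs, and the constants have not been optimized. We do not claim that the order $2/3$ for $H^2$ data or the powers of $N$ are optimal. We also make no claim about the sharp rate of the unmodified formulas. Whether further correction terms give orders above two remains open.

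## References

1. W. Bao and C. Wang, Error estimates of an exponential wave integrator for the nonlinear Schrödinger equation with singular potential, arXiv:2504.03346.
2. W. Bao, C. Wang and Y. Wu, Optimal error bounds on the exponential wave integrator for nonlinear Schrödinger equations with highly singular potential, arXiv:2605.03355.
3. S. Becker, N. Galke, L. van Luijk and R. Salzmann, Convergence rates for the Trotter splitting for unbounded operators, preprint, 2024.
4. J. Bernier, R. Häberli and G. Vilmart, Arbitrary high order splitting methods for linear Schrödinger equations with non-trivial compatibility conditions, arXiv:2607.04835.
5. M. V. Berry, Quantum phase corrections from adiabatic iteration, Proc. R. Soc. Lond. A 414 (1987).
6. D. Burgarth, P. Facchi, A. Hahn, M. Johnsson and K. Yuasa, Strong error bounds for Trotter and Strang-splittings and their implications for quantum chemistry, Phys. Rev. Research 6 (2024).
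7. J. C. Butcher, The effective order of Runge–Kutta methods, Lecture Notes in Math. 109, Springer, 1969.
8. W. Cao, F. Zeng, Z. Zhang and G. E. Karniadakis, Implicit-explicit difference schemes for nonlinear fractional differential equations with non-smooth solutions, arXiv:1608.00831.
9. A. Debussche and E. Faou, Modified energy for split-step methods applied to the linear Schrödinger equation, SIAM J. Numer. Anal. 47 (2009).
10. D. Fang and X. Wu, Trotterization with many-body Coulomb interactions: convergence for general initial conditions and state-dependent improvements, arXiv:2604.07704.
11. D. Fang, X. Wu and A. Soffer, On the Trotter error in many-body quantum dynamics with Coulomb potentials, arXiv:2507.22707.
12. S. Fishman, D. R. Grempel and R. E. Prange, Chaos, quantum recurrences, and Anderson localization, Phys. Rev. Lett. 49 (1982).
13. B. García-Archilla, J. M. Sanz-Serna and R. D. Skeel, Long-time-step methods for oscillatory differential equations, SIAM J. Sci. Comput. 20 (1998).
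14. T. Jahnke and C. Lubich, Error bounds for exponential operator splittings, BIT 40 (2000).
15. T. Kato, On the eigenfunctions of many-particle systems in quantum mechanics, Comm. Pure Appl. Math. 10 (1957).
16. G. P. Lepage, How to renormalize the Schrödinger equation, arXiv:nucl-th/9706029.
17. C. Lubich, Discretized fractional calculus, SIAM J. Math. Anal. 17 (1986).
18. M. Takahashi and M. Imada, Monte Carlo calculation of quantum systems. II. Higher order correction, J. Phys. Soc. Japan 53 (1984).
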